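\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\I{\mathbf{I}}
\def\mH{\mathbf{H}}
\def\mR{\mathbf{R}}
\def\H{\mathcal{H}}
\def\q{\mathcal{Q}}
\def\x{\mathcal{X}}
\def\y{\mathcal{Y}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On relative Ritz value estimates]{On an elementary proof of the relative Ritz value estimates for nonnegative definite operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ritz values, relative residual bounds, quadratic forms, min--max principle}

\begin{abstract}
We give a short proof of Grubi\v{s}i\'{c}'s relative error bound for the Ritz values of a nonnegative definite operator, with test vectors from the form domain. It consists of one orthogonality relation, the Cauchy--Schwarz inequality and a count of dimensions in the min--max principle. No auxiliary operator is constructed, and the kernel does not have to be deflated. The localization and eigenvector estimates follow in a few lines. An example shows how the theorem has to be read at the bottom of the essential spectrum.
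\end{abstract}

\maketitle

\section{Introduction}

Kahan \cite{Kahan} observed that Ritz values are exact eigenvalues of a nearby matrix, so that their errors can be bounded by perturbation theory. For semidefinite matrices, Drma\v{c} \cite{Drmac} and Drma\v{c} and Hari \cite{DrmacHari} obtained bounds of relative type, in which an angle replaces the norm of the residual. Grubi\v{s}i\'{c} and Veseli\'{c} \cite{GruVes} brought this approach to unbounded positive definite operators. Grubi\v{s}i\'{c} \cite{Gru} then proved the sharp bound for operators which may have a kernel. His theorem is the subject of this note.

Let $h$ be the form of a nonnegative selfadjoint operator $\mH$, and let $P$ be the orthogonal projection onto an $n$-dimensional subspace $\x$ of the form domain. The estimates involve:
\begin{itemize}
\item the \textit{Ritz values} $\mu_1\le\dots\le\mu_n$, that is, the eigenvalues of $h$ restricted to $\x$;
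\item the \textit{block diagonal part} $h'[u]=h[Pu]+h[u-Pu]$;
\item the \textit{maximal principal angle} $\Theta_p$ between the image and the inverse image of $\x$ under $\mH^{1/2}$.
\end{itemize}
The main result of \cite{Gru} (Theorems 4.11 and 4.16 there) says the following. If $\sin\Theta_p<1$, then
\begin{equation}\label{i:form}
(1-\sin\Theta_p)\,h'[u]\le h[u]\le(1+\sin\Theta_p)\,h'[u].
\end{equation}
If also $\mu_n$ lies below the essential spectrum, then there are distinct indices $i_1,\dots,i_n$ with
\begin{equation}\label{i:match}
|\lambda_{i_j}-\mu_j|\le\mu_j\sin\Theta_p,\qquad
|\lambda_{i_j}-\mu_j|\le\lambda_{i_j}\frac{\sin\Theta_p}{1-\sin\Theta_p}.
\end{equation}
Here $\lambda_k$ denotes the $k$-th min--max value of $\mH$. This is the $k$-th eigenvalue as long as it is below the essential spectrum. The statement in \cite{Gru} calls all the $\lambda_{i_j}$ eigenvalues. Section~\ref{s:model} shows that this is false without the qualification just made.

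The proof in \cite{Gru} constructs the operator $\mH'$ of the form $h'$, shows that $\x$ reduces it, and finds its essential spectrum by Weyl's theorem. Two partial isometries $V,W$ are then built from the Moore--Penrose inverse of $\mH'^{1/2}$. Their ranges are identified, the norm of $V^*W+W^*V$ is computed, and the kernel is deflated. The later paper \cite{GruTK} relies on the same construction. We know of no earlier proof for operators that avoids it.

Our proof has two steps, and neither uses $\mH'$.
\begin{itemize}
\item The inverse image of $\x$ is orthogonal to $\mH^{1/2}y$ whenever $y\perp\x$. The Cauchy--Schwarz inequality turns this into \eqref{i:form}.
\item For each $\mu_j$ we write down the index $i_j$ and two subspaces which give \eqref{i:match} in the min--max formula.
\end{itemize}
The complete argument is Lemma~\ref{l:angle} and Theorems~\ref{t:form} and~\ref{t:match}. What comes after them recovers the other estimates of \cite{Gru}.

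The ingredients have a history. The orthogonality relation is the easy inclusion in \cite[Lemma 4.8]{Gru}, and the point is that this inclusion suffices. The passage from a strengthened Cauchy--Schwarz inequality with constant $\gamma$ to the bounds $1\pm\gamma$ is classical in the theory of block preconditioners \cite{EV}. The use of a maximal negative subspace is the standard argument behind the law of inertia.

\section{The notation and the min--max principle}

Let $\H$ be a complex Hilbert space whose scalar product $(\cdot,\cdot)$ is linear in the second argument. The orthogonal projection onto a closed subspace $\cS$ is $P_\cS$. Let $\mH\ge0$ be selfadjoint, and put $\mR=\mH^{1/2}$. On the domain $\q$ of $\mR$ we have the form
$$
h(u,v)=(\mR u,\mR v),\qquad h[u]=h(u,u).
$$
Let $\lambda_e$ be the infimum of the essential spectrum of $\mH$, with $\inf\emptyset=\infty$. As in \cite{Gru}, we assume that $\mH$ is \textit{nonnegative definite}, meaning $\lambda_e>0$. By the spectral theorem, $\cN=\ker\mR$ is then finite dimensional and $\operatorname{ran}\mR=\cN^\perp$.

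Apart from the spectral theorem, we quote only the min--max principle, see \cite[Section 4.5]{Davies}.

\begin{theorem}\label{t:minmax}
The numbers
\begin{equation}\label{e:minmax}
\lambda_k=\inf_{\substack{\cS\subset\q\\ \dim\cS=k}}\ \max_{\substack{u\in\cS\\ \|u\|=1}}h[u],\qquad k=1,2,\dots,
\end{equation}
form a nondecreasing sequence with limit $\lambda_e$. Those which are smaller than $\lambda_e$ are the eigenvalues of $\mH$ below $\lambda_e$, repeated according to multiplicity.
\end{theorem}

Fix a test space $\x\subset\q$ of dimension $n\geq1$ and set $\y=\q\cap\x^\perp$. Then $\q=\x\oplus\y$ and
$$
h'[x+y]=h[x]+h[y],\qquad x\in\x,\ y\in\y.
$$
The \textit{Ritz vectors} $u_1,\dots,u_n$ are an orthonormal basis of $\x$ such that $h(x,u_j)=\mu_j(x,u_j)$ for all $x\in\x$.

\section{The angle between the image and the inverse image}

Consider the subspaces
$$
\cV=\mR\x,\qquad \cW=\{w\in\q:\mR w\in\x\},
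$$
and the numbers
$$
s=\|(\I-P_\cW)P_\cV\|,\qquad t=\|(\I-P_\cV)P_\cW\|.
$$
The angle used in \cite{Gru} is defined by $\sin\Theta_p=\min\{s,t\}$. For positive definite $\mH$ it is the largest canonical angle between $\mH^{1/2}\x$ and $\mH^{-1/2}\x$. We first check that the minimum is always $s$. This is a familiar fact about pairs of projections, cf.\ \cite[Theorem I-6.34]{Kato}.

\begin{lemma}\label{l:angle}
$\sin\Theta_p=s$.
\end{lemma}

\begin{proof}
The operator $\mR$ maps $\cW$ onto $\x\cap\cN^\perp$ with kernel $\cN$, so
$$
\dim\cW=\dim\cN+\dim(\x\cap\cN^\perp)\ge n\ge\dim\cV .
$$
If $t=1$ there is nothing to prove. If $t<1$, then by Pythagoras $P_\cV:\cW\to\cV$ has the smallest singular value $\sqrt{1-t^2}>0$. It is therefore injective, which forces $\dim\cW=\dim\cV$. Its adjoint $P_\cW:\cV\to\cW$ then has the same smallest singular value, and by Pythagoras this value is $\sqrt{1-s^2}$. Hence $s=t$.
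\end{proof}

From now on we write $s$ for $\sin\Theta_p$.

\section{Geometry of the Ritz value perturbation}

We begin by comparing $h$ with its block diagonal part.

\begin{theorem}\label{t:form}
For $x\in\x$, $y\in\y$ and $u\in\q$,
\begin{gather}
|h(x,y)|\le s\sqrt{h[x]\,h[y]},\label{e:cbs}\\
(1-s)\,h'[u]\le h[u]\le(1+s)\,h'[u].\label{e:form}
\end{gather}
If $s<1$, then also
\begin{equation}\label{e:form2}
\Big(1-\frac{s}{1-s}\Big)h[u]\le h'[u]\le\Big(1+\frac{s}{1-s}\Big)h[u].
\end{equation}
\end{theorem}

\begin{proof}
For $w\in\cW$ we have $(w,\mR y)=(\mR w,y)=0$. Therefore
$$
|h(x,y)|=|((\I-P_\cW)\mR x,\mR y)|\le s\,\|\mR x\|\,\|\mR y\|,
$$
which is \eqref{e:cbs}. For $u=x+y$ it follows that
$$
|h[u]-h'[u]|=2\,|\operatorname{Re}h(x,y)|\le s\,(h[x]+h[y])=s\,h'[u].
$$
This is \eqref{e:form}. Inserting $h'[u]\le h[u]/(1-s)$ on the right gives \eqref{e:form2}.
\end{proof}

\subsection{The approximation estimate}
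Let $m_j$ be the largest dimension of a subspace of $\y$ on which the form $h-\mu_j(\cdot,\cdot)$ is negative definite, and set
$$
i_j=j+m_j,\qquad j=1,\dots,n.
$$

\begin{theorem}\label{t:match}
Assume $\mu_n<\lambda_e$. Then $i_1<\dots<i_n<\infty$ and
\begin{equation}\label{e:match}
|\lambda_{i_j}-\mu_j|\le s\,\mu_j,\qquad j=1,\dots,n.
\end{equation}
If $s<1$, then also $|\lambda_{i_j}-\mu_j|\le\frac{s}{1-s}\,\lambda_{i_j}$.
\end{theorem}

\begin{proof}
Some $\lambda_k$ exceeds $\mu_n$, and then $m_1\le\dots\le m_n<k$ by \eqref{e:minmax}. So the $i_j$ are finite and strictly increasing.

Fix $j$ and let $g=h-\mu_j(\cdot,\cdot)$. Take a subspace $\cL\subset\y$ of dimension $m_j$ on which $g$ is negative definite, and put
$$
\cM=\{y\in\y: g(l,y)=0\text{ for all }l\in\cL\}.
$$
Then $g\ge0$ on $\cM$, since a vector $y\in\cM$ with $g[y]<0$ could be adjoined to $\cL$. Both $h'$ and $\|\cdot\|^2$ split over $\x\oplus\y$, so
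\begin{align*}
h'[u]&\le\mu_j\|u\|^2\quad\text{on}\quad\cS_-=\operatorname{span}\{u_1,\dots,u_j\}\oplus\cL,\\
h'[u]&\ge\mu_j\|u\|^2\quad\text{on}\quad\cS_+=\operatorname{span}\{u_j,\dots,u_n\}\oplus\cM.
\end{align*}
The space $\cS_-$ has dimension $i_j$. The space $\cS_+$ has codimension at most $i_j-1$ in $\q$, so it shares a unit vector with every $i_j$-dimensional subspace of $\q$. Now \eqref{e:minmax} and \eqref{e:form} give
$$
(1-s)\mu_j\le\lambda_{i_j}\le(1+s)\mu_j .
$$
This is \eqref{e:match}. The last claim follows from $\mu_j\le\lambda_{i_j}/(1-s)$.
\end{proof}

This completes the proof of \eqref{i:form} and \eqref{i:match}.

\begin{remark}\label{r:eig}
By Theorem~\ref{t:minmax}, the numbers $\lambda_{i_1},\dots,\lambda_{i_n}$ are $n$ discrete eigenvalues of $\mH$, counted with multiplicity, unless $\lambda_{i_n}=\lambda_e$. This exception cannot occur if $(1+s)\mu_n<\lambda_e$, in particular if $\mH$ has compact resolvent. Nor can it occur if $\mH$ has infinitely many eigenvalues below $\lambda_e$.
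\end{remark}

\subsection{The constants are attained}
It is also shown in \cite{Gru} that the constants in Theorem~\ref{t:form} are optimal. The equality case of the Cauchy--Schwarz inequality gives this directly.

\begin{theorem}\label{t:sharp}
If $0<s<1$, then
$$
\max_{u\in\q\setminus\cN}\frac{|h[u]-h'[u]|}{h'[u]}=s,\qquad
\max_{u\in\q\setminus\cN}\frac{|h[u]-h'[u]|}{h[u]}=\frac{s}{1-s}.
$$
\end{theorem}

\begin{proof}
Choose $x\in\x$ with $h[x]=1$ such that $z=(\I-P_\cW)\mR x$ has norm $s$. Since $z\perp\cW\supset\cN$, we have $z=\mR y$ for some $y\in\q$. For $w\in\cW$ we get $(\mR w,y)=(w,z)=0$. Hence $y\in(\x\cap\cN^\perp)^\perp=\x^\perp+\cN$, the sum being closed because $\dim\cN<\infty$. After subtracting an element of $\cN$ we may assume $y\in\y$. Then $h(x,y)=h[y]=s^2$, and $u=x-y/s$ has $h'[u]=2$ and $h[u]=2(1-s)$. This vector attains both bounds of Theorem~\ref{t:form}.
\end{proof}

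By polarization, the same maxima result if the numerator is replaced by $|h(u,v)-h'(u,v)|$ and the denominators by $\sqrt{h'[u]h'[v]}$ and $\sqrt{h[u]h[v]}$.

\section{Localizing the matched eigenvalues}

Information about the rest of the spectrum determines the indices $i_j$. The case $q=1$ below is the Temple--Kato like inequality of \cite{Gru}.

\begin{theorem}\label{t:loc}
Let $q\ge1$. Assume $(1+s)\mu_n<\lambda_{q+n}$ and, if $q>1$, also $\lambda_{q-1}<(1-s)\mu_1$. Then $\lambda_q,\dots,\lambda_{q+n-1}$ are discrete eigenvalues and
$$
|\lambda_{q+j-1}-\mu_j|\le s\,\mu_j,\qquad j=1,\dots,n.
$$
\end{theorem}

\begin{proof}
Since $(1+s)\mu_n<\lambda_{q+n}\le\lambda_e$, Theorem~\ref{t:match} and Remark~\ref{r:eig} apply. The assumptions and \eqref{e:match} force $q\le i_1<\dots<i_n\le q+n-1$, so $i_j=q+j-1$.
\end{proof}

Theorems 5.1 and 5.2 of \cite{Gru} require
$$
\frac{s}{1-s}<\frac{\lambda_{q+n}-\mu_n}{\lambda_{q+n}+\mu_n}
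\qquad\text{and, if $q>1$,}\qquad
\frac{s}{1-s}<\frac{\mu_1-\lambda_{q-1}}{\mu_1+\lambda_{q-1}}.
$$
These conditions imply ours, because $s\le s/(1-s)$ and the denominators on the right are at least $\mu_n$ and $\mu_1$, respectively.

\section{Estimates for the Ritz vectors}

Inequality \eqref{e:cbs} also bounds the residual of a Ritz vector. We can therefore use the residual argument of Davis and Kahan \cite{DK}.

\begin{theorem}\label{t:vec}
Assume $s<1$, $\mu_n<\lambda_e$ and $\lambda_{i_n}<\lambda_e$. There are orthonormal vectors $v_1,\dots,v_n$ with $\mH v_j=\lambda_{i_j}v_j$ and the following properties. If $\mu_j=0$, then $v_j=u_j$. If $\mu_j>0$ is not in the spectrum $\Sigma_j$ of the restriction of $\mH$ to $\{v_j\}^\perp$, then
$$
\|v_j-u_j\|\le\frac{\sqrt2\,s}{\sqrt{1-s^2}}\;\kappa_j,\qquad
\kappa_j=\sup_{\lambda\in\Sigma_j}\frac{\sqrt{\lambda\mu_j}}{|\lambda-\mu_j|}.
$$
\end{theorem}

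\begin{proof}
If $\mu_j=0$, then $u_j\in\cN$ and $\lambda_{i_j}=0$, and we take $v_j=u_j$. The other $\lambda_{i_j}$ are positive. For them take any orthonormal eigenvectors, with phases such that $c_j=(v_j,u_j)\ge0$.

For $v=x+y$ with $x\in\x$ and $y\in\y$, inequality \eqref{e:cbs} gives
$$
h[v]\ge h[x]-2s\sqrt{h[x]h[y]}+h[y]\ge(1-s^2)h[y],
$$
and hence
$$
|h(v,u_j)-\mu_j(v,u_j)|=|h(y,u_j)|\le\frac{s}{\sqrt{1-s^2}}\sqrt{\mu_jh[v]}.
$$
Put $f=u_j-c_jv_j$ and let $v\perp v_j$ solve $(\mH-\mu_j)v=f$. The left side is then $\|f\|^2$, while $\sqrt{\mu_jh[v]}\le\kappa_j\|f\|$ by the spectral theorem. So $\|f\|\le\kappa_js/\sqrt{1-s^2}$. Finally, $\|v_j-u_j\|^2=2(1-c_j)\le2(1-c_j^2)=2\|f\|^2$.
\end{proof}

This is \cite[Theorem 6.2]{Gru}, with the gap taken over all the remaining spectrum as in the proof given there, and with $\sqrt{1-s}$ improved to $\sqrt{1-s^2}$.

\section{A model problem at the edge of the essential spectrum}\label{s:model}

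We show that the exception in Remark~\ref{r:eig} does occur. Let
$$
\H=\C\oplus L^2(2,3),\qquad \mH(\alpha\oplus f)=\alpha\oplus\tau f(\tau).
$$
The only eigenvalue of $\mH$ is $1$, and $\lambda_e=2$. Let $\x$ be spanned by the unit vector $x=\sqrt{0.1}\oplus3\chi_{(2,\,2.1)}$. Then
$$
\mu_1=\|\mR x\|^2=1.945<\lambda_e,\qquad \|\mR^{-1}x\|^2\le0.1+0.45=0.55 .
$$
Since $(\mR x,\mR^{-1}x)=1$, we obtain
$$
1-s^2=\frac{1}{\|\mR x\|^2\,\|\mR^{-1}x\|^2}>\frac{10}{11}.
$$
Thus $s<1/3$ and $s\mu_1<2/3<\mu_1-1$. The hypotheses of \cite[Theorem 4.16]{Gru} hold, but no eigenvalue of $\mH$ lies within $s\mu_1$ of $\mu_1$. The Ritz value is matched with the min--max value $\lambda_2=\lambda_e$. So the $\lambda_k$ in \eqref{i:match} have to be understood as in \eqref{e:minmax}.

\section{Conclusion}

The sine of the angle $\Theta_p$ is the constant in a strengthened Cauchy--Schwarz inequality between the test space and its orthogonal complement. Once this is seen, the relative Ritz value bounds follow from the min--max formula for $h$ alone. The same lines cover matrices and unbounded operators, with or without a kernel.

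\end{document}
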